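\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fol}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\logs}{\log^{\star}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title[Poincar\'e metric of foliations by the maximum principle]{Regularity of the Poincar\'e metric of singular holomorphic foliations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

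\begin{document}

\begin{abstract}
We give a short proof of Bacher's estimate for the modulus of continuity of the leafwise Poincar\'e metric of a Brody hyperbolic foliation with non-degenerate singularities on a compact complex manifold. The maximum principle on a disk replaces both the projections between leaves and the Beltrami equation.
\end{abstract}

\maketitle

\section{Introduction}

When the leaves of a holomorphic foliation by curves are hyperbolic, their Poincar\'e metrics provide a canonical time for the dynamics. Heat diffusion and hyperbolic entropy are defined in terms of this time; see the survey~\cite{Ngu}. The situation is common. By the work of Glutsyuk~\cite{Glu} and Lins Neto~\cite{LN2}, it occurs for every foliation of degree at least $2$ on $\mathbb{P}^n$ with only non-degenerate singularities, and these foliations are Brody hyperbolic (Definition~\ref{defhyp}). Since the Poincar\'e metric at a point depends on the whole leaf, its variation from leaf to leaf is a global question. Its continuity was established, under various assumptions, by Verjovsky~\cite{Ver}, Candel~\cite{Can} and Lins Neto~\cite{LN1,LN2}.

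To state the known quantitative results, fix a compact connected complex manifold $M$ with a Hermitian metric $g_M$ and associated distance $d$. Let $\fol$ be a holomorphic foliation by hyperbolic curves on $M$, with singular set $E$. Its leafwise Poincar\'e metric can be written $g_P=4g_M/\eta^2$ for a positive function $\eta$ on $M\setminus E$. Put $\logs=1+\abs{\log}$. The first theorem below holds more generally for transversally smooth compact laminations.

\begin{thm}[Dinh--Nguy\^en--Sibony~\cite{DNSI}]\label{thmDNS}
If $E$ is empty, then $\eta$ is H\"older continuous.
\end{thm}

The second one was obtained in~\cite{DNSII} for linearizable singularities, and then in general by Bacher.

\begin{thm}[Bacher~{\cite[Theorem~1.3]{Bac}}]\label{thmBac}
If $\fol$ is Brody hyperbolic and has only non-degenerate singularities, then for some $C>0$ and $\alpha\in(0,1)$,
\[
\abs{\eta(x)-\eta(y)}\leq C\left(\frac{\max\left(\logs d(x,E),\logs d(y,E)\right)}{\logs d(x,y)}\right)^{\alpha},\qquad x,y\in M\setminus E.
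\]
\end{thm}

The proofs in~\cite{DNSI,DNSII,Bac} share one scheme. A large hyperbolic disk in the leaf of $x$ is sent to the leaf of $y$ by gluing chains of local orthogonal projections. One estimates these projections in $\mathscr{C}^2$ norm, rules out monodromy, and makes the resulting map holomorphic by solving a Beltrami equation with estimates. Our aim is a proof of Theorem~\ref{thmBac} that needs none of these steps. We obtain it in the following form.

\begin{thm}\label{mainthm}
If $\fol$ is Brody hyperbolic and has only non-degenerate singularities, then for some $C>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{eqmain}
\abs{\eta(x)-\eta(y)}\leq\frac{C}{\left(\logs d(x,y)\right)^{\alpha}},\qquad x,y\in M\setminus E.
\end{equation}
\end{thm}

As $\logs\geq1$, this contains Theorem~\ref{thmBac}. The gain in the statement is modest: with a smaller exponent, \eqref{eqmain} also follows from Theorem~\ref{thmBac} and the known decay of $\eta$ near $E$. The contribution of this note is the proof.

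Here is the idea. Move two nearby points $x,y$ by the flow of the \emph{same} local vector field, for complex times of modulus up to a constant times $\abs{\log d(x,E)}$. The Poincar\'e metrics of the two leaves pull back to two metrics of curvature $-1$ on one disk. By the maximum principle, the logarithm of their ratio at the center is at most $\theta$ times its sup norm, and for this choice of radius $\theta<1$ is uniform. Meanwhile, by Gr\"onwall's inequality, the quotient $\log d(x,y)/\log d(x,E)$ drops by at most a fixed factor $\Lambda$ along the flow. So if $m(s)$ is the supremum of $\abs{\log\eta(x)-\log\eta(y)}$ over the pairs for which this quotient is at least $s$, then
\[
m(\Lambda s)\leq\theta\,m(s)+C/s .
\]
This forces $m(s)=O(s^{-\alpha})$, which gives the theorem. No leaf is ever followed outside one chart.

Several ingredients are borrowed. Applying the maximum principle to the ratio of two metrics is Ahlfors' method~\cite{Ahl}. Working with pairs of points and iterating a decay of oscillation are standard in elliptic regularity; see~\cite{IL} and~\cite[Chapter~8]{GT}. On compact laminations without singularities, PDE methods were used to obtain transverse continuity by Alvarez and Smith~\cite{AS} and by Mu\~niz and Verjovsky~\cite{MV}. Large flow disks near a singular point serve to bound $\eta$ from below in~\cite[Section~2]{DNSII}, \cite[Section~6]{Bru} and~\cite[Lemma~2.1]{Chen}. Like Bacher, we need the order of magnitude of $\eta$ near $E$, which is due to Canille Martins and Lins Neto~\cite{MLN}. We include its short proof. Thus, beyond uniformization, we only quote the Ahlfors--Schwarz lemma and Gr\"onwall's inequality.

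Section~\ref{secprelim} contains the definitions and the comparison lemma for two hyperbolic metrics. Section~\ref{seclocal} gives two estimates for a vector field on a ball. Theorem~\ref{mainthm} is proved in Section~\ref{secmain}, where we also recover Theorem~\ref{thmDNS} as stated above.

\subsection*{Notations}
We write $r\D\subset\C$ and $r\B\subset\C^n$ for the open disk and ball of radius $r$ centered at $0$. Euclidean norms are written $\abs{\cdot}$, while $\norm{\cdot}$ is the norm given by $g_M$. The Laplacian on $\C$ is $\Delta=4\,\partial^2/\partial t\partial\bar t$.

\section{Preliminaries}\label{secprelim}

\subsection{The leafwise Poincar\'e metric}

Each point of $M$ has a neighbourhood carrying a \emph{generator} of $\fol$, that is, a holomorphic vector field $X$ which is tangent to the leaves and vanishes exactly on $E$. For $x\in M\setminus E$, let $L_x\subset M\setminus E$ be the leaf through $x$, and let $u_x\colon\D\to L_x$ be a universal covering with $u_x(0)=x$. The metric $g_P$ is defined by $u_x^*g_P=4\abs{d\zeta}^2/(1-\abs{\zeta}^2)^2$. In other words,
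\begin{equation}\label{derux}
\norm{u_x'(\zeta)}=\frac{\eta(u_x(\zeta))}{1-\abs{\zeta}^2},\qquad\zeta\in\D.
\end{equation}
By the Schwarz lemma, $\norm{f'(0)}\leq\eta(x)$ for every holomorphic $f\colon\D\to L_x$ with $f(0)=x$.

\begin{defn}\label{defhyp}
The foliation is \emph{Brody hyperbolic}~\cite{DNSII} if $A=\sup\eta$ is finite. A point $p\in E$ is \emph{non-degenerate} if $DX(p)$ is invertible for a generator $X$ near $p$.
\end{defn}

A conformal metric $\rho\abs{d\zeta}$ has curvature $-\rho^{-2}\Delta\log\rho$, and $g_P$ has curvature $-1$. Hence, for a holomorphic immersion $f$ of a plane domain into a leaf, the density $\rho=2\norm{f'}/(\eta\circ f)$ of $f^*g_P$ is a smooth positive solution of Liouville's equation
\begin{equation}\label{liouville}
\Delta\log\rho=\rho^2.
\end{equation}

\subsection{Comparison of metrics on a disk}

The first lemma is classical.

\begin{lem}[Ahlfors--Schwarz~\cite{Ahl}]\label{lemAhl}
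If a smooth metric $\rho\abs{d\zeta}$ on $r\D$ has curvature at most $-1$, then $\rho(0)\leq2/r$.
\end{lem}

The second one is the source of the exponent $\alpha$.

\begin{lem}\label{lemcontr}
Let $a>0$ and $\theta=2/(2+a^2)$. Let $\rho_1,\rho_2$ be smooth positive solutions of~\eqref{liouville} near $\cD$, with $\rho_1,\rho_2\geq a$ on $\cD$. Then $w=\log(\rho_1/\rho_2)$ satisfies
\[
\abs{w(0)}\leq\theta\max_{\cD}\abs{w}.
\]
\end{lem}

\begin{proof}
By symmetry, assume $w(0)\geq0$. Put $\mu=\max_{\cD}\abs{w}$, and let $\zeta_0$ be a maximum point on $\cD$ of $v=w-(1-\theta)\mu\abs{\zeta}^2$. Then $w(0)\leq v(\zeta_0)\leq w(\zeta_0)$. If $\abs{\zeta_0}=1$, then $v(\zeta_0)\leq\theta\mu$ and we are done. Otherwise $\Delta v(\zeta_0)\leq0$. Since $\Delta w=\rho_1^2-\rho_2^2$, this gives
\[
4(1-\theta)\mu\geq\Delta w(\zeta_0)=\rho_2(\zeta_0)^2\left(e^{2w(\zeta_0)}-1\right)\geq2a^2w(0).
\]
We conclude because $4(1-\theta)=2a^2\theta$.
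\end{proof}

\section{Local study of the flow}\label{seclocal}

Given a holomorphic vector field $X$ on a ball of $\C^n$, we denote by $t\mapsto z_t$ its integral curve through $z$, so that $\frac{d}{dt}z_t=X(z_t)$ and $z_0=z$, with $t$ complex. We use Gr\"onwall's inequality in the following form: a holomorphic map $f\colon r\D\to\C^n$ with $\abs{f'}\leq K\abs{f}$ satisfies $e^{-K\abs{t}}\abs{f(0)}\leq\abs{f(t)}\leq e^{K\abs{t}}\abs{f(0)}$.

\begin{lem}\label{lemflow}
Suppose that $X$ is $K$-Lipschitz on $3\B$, and let $T>0$. If $z\in2\B$ satisfies $Te^{KT}\abs{X(z)}<1$, then $t\mapsto z_t$ is defined near $T\cD$, with values in $3\B$. For any two such points $z,z'$ and for $\abs{t}\leq T$,
\[
\abs{X(z_t)}\geq e^{-KT}\abs{X(z)},\qquad\abs{z_t-z'_t}\leq e^{KT}\abs{z-z'}.
\]
\end{lem}

\begin{proof}
Let $\tau\D$, $0<\tau\leq\infty$, be the largest disk on which $z_t$ is defined with values in $3\B$. Gr\"onwall's inequality applies there to $f(t)=X(z_t)$, because $f'=DX(z_t)f$. If $\tau\leq T$, we get $\abs{z_t}\leq\abs{z}+Te^{KT}\abs{X(z)}<3$ on $\tau\D$. The curve then stays in a compact subset of $3\B$, from which solutions exist for a uniform time. So it extends to a larger disk, a contradiction. Thus $\tau>T$. The two estimates are Gr\"onwall's inequality for $X(z_t)$ and for $z_t-z'_t$.
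\end{proof}

The next lemma rests on a curvature computation of Lins Neto~\cite{LN1,LN2}; see also~\cite[Section~4, Example~2]{GV}.

\begin{lem}\label{lemLN}
Suppose that $\abs{X(z)}\geq b\abs{z}$ on $\frac12\B$, with $b>0$. Let $u\colon r\D\to\frac12\B\setminus\{0\}$ be a holomorphic immersion tangent to $X$, and let $x=u(0)$. Then
\[
\abs{u'(0)}\leq\frac{2}{br}\abs{X(x)}\log\frac1{\abs{x}}.
\]
\end{lem}

\begin{proof}
Put $h(z)=-\log\abs{z}^2>1$, and regard $h$ as a function of $t$ along an integral curve. Then $\Delta h\leq0$, since $\log\abs{z}$ is plurisubharmonic. Applying $\Delta$ to $e^{-h}=\abs{z_t}^2$ gives $\abs{\nabla h}^2-\Delta h=4\abs{X(z_t)}^2/\abs{z_t}^2\geq4b^2$. Therefore
\[
\Delta\log\frac{2b}{h}=\frac{\abs{\nabla h}^2}{h^2}-\frac{\Delta h}{h}\geq\frac{\abs{\nabla h}^2-\Delta h}{h^2}\geq\left(\frac{2b}{h}\right)^2.
\]
So the leafwise metric in which $X$ has length $2b/h$ has curvature at most $-1$. Lemma~\ref{lemAhl}, applied to its pull-back by $u$, gives $\frac{2b}{h(x)}\frac{\abs{u'(0)}}{\abs{X(x)}}\leq\frac2r$.
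\end{proof}

\section{Proof of the main theorem}\label{secmain}

\subsection{Geometric setup}

Let $\fol$ be as in Theorem~\ref{mainthm}. Non-degenerate singularities are isolated, so $E$ is finite. Multiplying $g_M$ by a constant only affects the constant $C$ in~\eqref{eqmain}, so we assume that $M$ has diameter at most $1/e$. Put
\[
\delta(x)=d(x,E)\leq1/e,\qquad\ell(x)=-\log\delta(x)\geq1,
\]
with the convention $\delta\equiv1/e$ if $E$ is empty.

Choose finitely many charts, each identified with a neighbourhood of $3\overline{\B}$ and carrying a generator $X$, whose unit balls $\B$ cover $M$. There is a constant $K\geq1$ such that, on the ball $3\B$ of each chart,
\begin{enumerate}
\item[(a)] $K^{-1}\abs{z-z'}\leq d(z,z')\leq K\abs{z-z'}$;
\item[(b)] $X$ is $K$-Lipschitz for $\abs{\cdot}$, and the function $\norm{X}$ is $K$-Lipschitz for $d$;
\item[(c)] both $\abs{X}$ and $\norm{X}$ lie between $K^{-1}\delta$ and $K\delta$.
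\end{enumerate}
Here (a) and (b) come from compactness, and (c) from compactness and non-degeneracy.

To each $x\in M\setminus E$ we attach a chart in which $x\in\B$, and the time $T=\ell(x)/(2K)$. If $z\in2\B$ and $0<\delta(z)\leq2\delta(x)$, then by (c),
\begin{equation}\label{time}
e^{KT}=\delta(x)^{-1/2},\qquad Te^{KT}\abs{X(z)}\leq\ell(x)e^{-\ell(x)/2}\leq2/e<1.
\end{equation}
So Lemma~\ref{lemflow} applies to $z$. As $X(z_t)\neq0$, the map $t\mapsto z_t$ is a holomorphic immersion of a neighbourhood of $T\cD$ into $L_z$.

We can now prove the known estimate on the size of $\eta$; compare~\cite[Theorem~3]{MLN}. The passage from the local to the global upper bound is as in~\cite[Proposition~4.2]{Bac}.

\begin{prop}\label{propeta}
There is $C_0\geq1$ such that $C_0^{-1}\delta\ell\leq\eta\leq C_0\,\delta\ell$ on $M\setminus E$.
\end{prop}

\begin{proof}
The disk $\zeta\mapsto x_{T\zeta}$ shows that $\eta(x)\geq T\norm{X(x)}\geq\delta(x)\ell(x)/(2K^2)$.

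For the upper bound, it is enough to work near a point $p\in E$, since $\eta\leq A$. Take coordinates centered at $p$, scaled so that a generator satisfies the hypothesis of Lemma~\ref{lemLN}. By~\eqref{derux}, $\norm{u_x'}\leq2A$ on $\frac12\D$. Hence there is $r>0$ such that $u_x(r\D)\subset\frac12\B\setminus\{0\}$ for all $x\neq p$ close enough to $p$. Now apply Lemma~\ref{lemLN} to $u_x$. It gives the result, because $\abs{u_x'(0)}$ is comparable to $\eta(x)$, while $\abs{X(x)}$ and $\abs{x}$ are comparable to $\delta(x)$.
\end{proof}

\subsection{Decay of the oscillation}

For $s\geq2$, define
\[
P_s=\left\{(x,y)\in(M\setminus E)^2 : d(x,y)\leq\delta(x)^s\right\},\qquad
m(s)=\sup_{(x,y)\in P_s}\abs{\log\frac{\eta(x)}{\eta(y)}}.
\]
Every $(x,y)\in P_s$ satisfies
\begin{equation}\label{close}
\frac{d(x,y)}{\delta(x)}\leq e^{1-s}\leq\frac1s\leq\frac12,\qquad\text{hence}\qquad\frac12\leq\frac{\delta(y)}{\delta(x)}\leq2.
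\end{equation}
Since $\ell\geq1$, the ratio $\ell(y)/\ell(x)$ also lies in $[\frac12,2]$. So Proposition~\ref{propeta} gives $m\leq\log(4C_0^2)$.

Fix $N\geq2+\log(2K^2)$ so large that, in each chart, $x\in\B$ and $d(x,y)\leq e^{-N}$ imply $y\in2\B$. Put $\Lambda=2N$.

\begin{lem}\label{lemrec}
There is $\theta\in(0,1)$ such that $m(\Lambda s)\leq\theta\,m(s)+4K^2/s$ for all $s\geq2$.
\end{lem}

\begin{proof}
Let $(x,y)\in P_{\Lambda s}$. We use the chart and the time $T$ attached to $x$. By the choice of $N$ we have $y\in2\B$. By~\eqref{close} and~\eqref{time}, Lemma~\ref{lemflow} applies to both $x$ and $y$.

We first check that the two points stay close along the flow. Let $\abs{t}\leq T$ and $z\in\{x,y\}$. Note that $2K^2\leq e^{N-2}\leq\delta(x)^{2-N}$. Lemma~\ref{lemflow}, together with (c) and (a), gives
\begin{gather}
\delta(z_t)\geq K^{-2}\delta(x)^{1/2}\delta(z)\geq\frac{\delta(x)^{3/2}}{2K^2}\geq\delta(x)^N,\label{depth}\\
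d(x_t,y_t)\leq K^2\delta(x)^{-1/2}d(x,y)\leq\delta(x)^{-N}d(x,y).\label{spread}
\end{gather}
Thus $d(x_t,y_t)\leq\delta(x)^{2Ns-N}\leq\delta(x)^{Ns}\leq\delta(x_t)^s$, which means that $(x_t,y_t)\in P_s$.

Next, we pull back $g_P$ by the two immersions $\zeta\mapsto z_{T\zeta}$. The resulting densities $\rho_x,\rho_y$ solve~\eqref{liouville} near $\cD$. By~\eqref{depth}, $\ell(z_t)\leq N\ell(x)$. So, with $t=T\zeta$, property (c) and Proposition~\ref{propeta} yield
\[
\rho_z(\zeta)=\frac{2T\norm{X(z_t)}}{\eta(z_t)}\geq\frac{2T}{KC_0\,\ell(z_t)}\geq\frac1{K^2C_0N}=:a,\qquad\zeta\in\cD.
\]
Therefore Lemma~\ref{lemcontr} applies, with $\theta=2/(2+a^2)$ independent of $x$, $y$ and $s$, to
\[
w(\zeta)=\log\frac{\rho_y(\zeta)}{\rho_x(\zeta)}=\log\frac{\eta(x_t)}{\eta(y_t)}+\log\frac{\norm{X(y_t)}}{\norm{X(x_t)}}.
\]
Since $(x_t,y_t)\in P_s$, the first term on the right has modulus at most $m(s)$. For the second, (b), (c) and~\eqref{close} give
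\begin{equation}\label{error}
\abs{\log\frac{\norm{X(y_t)}}{\norm{X(x_t)}}}\leq\frac{K\,d(x_t,y_t)}{\min\left(\norm{X(x_t)},\norm{X(y_t)}\right)}\leq2K^2e^{1-s}\leq\frac{2K^2}{s}.
\end{equation}
We conclude that
\[
\abs{\log\frac{\eta(x)}{\eta(y)}}\leq\abs{w(0)}+\frac{2K^2}{s}\leq\theta\left(m(s)+\frac{2K^2}{s}\right)+\frac{2K^2}{s}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{mainthm}]
Choose $\alpha\in(0,1)$ such that $q=\theta\Lambda^{\alpha}<1$. By Lemma~\ref{lemrec}, the function $F(s)=s^{\alpha}m(s)$ satisfies
\[
F(\Lambda s)\leq qF(s)+4K^2\Lambda,\qquad s\geq2.
\]
Since $m$ is bounded, there is $B\geq\max\left(2,4K^2\Lambda/(1-q)\right)$ such that $F\leq B$ on $[2,2\Lambda]$. By induction on $k$, $F\leq B$ on $[2,2\Lambda^k]$. Hence $m(s)\leq Bs^{-\alpha}$ for all $s\geq2$.

Let $x\neq y$ be points of $M\setminus E$, labelled so that $\eta(x)\geq\eta(y)$. Put $s=\abs{\log d(x,y)}/\ell(x)$, so that $d(x,y)=\delta(x)^s$. If $s\geq2$, then
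\[
1-\frac{\eta(y)}{\eta(x)}\leq\log\frac{\eta(x)}{\eta(y)}\leq m(s)\leq Bs^{-\alpha}.
\]
If $s<2$, then $1-\eta(y)/\eta(x)\leq1\leq Bs^{-\alpha}$. In both cases,
\[
0\leq\eta(x)-\eta(y)\leq B\,\frac{\eta(x)\,\ell(x)^{\alpha}}{\abs{\log d(x,y)}^{\alpha}}.
\]
By Proposition~\ref{propeta}, $\eta\ell^{\alpha}\leq C_0\ell^2e^{-\ell}\leq C_0$. Moreover $\abs{\log d(x,y)}\geq\frac12\logs d(x,y)$, since $d\leq1/e$. This proves~\eqref{eqmain} with $C=2BC_0$, and Theorem~\ref{thmBac} along with it.
\end{proof}

The same computation gives the stronger conclusion that is known in the absence of singularities.

\begin{rem}
Suppose that $E$ is empty. Then $\eta$ is bounded by Brody's lemma (see~\cite[Section~2]{DNSI}), and $\delta\equiv1/e$. In the proof of Lemma~\ref{lemrec}, it is now enough to start from $(x,y)\in P_{s+N}$, because~\eqref{spread} then gives $(x_t,y_t)\in P_s$. Keeping the exponential bound in~\eqref{error}, we get
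\[
m(s+N)\leq\theta\,m(s)+4K^2e^{1-s},\qquad s\geq2.
\]
As above, $e^{\beta s}m(s)$ is bounded for every $\beta\in(0,1)$ with $\theta e^{\beta N}<1$. So $\eta$ is $\beta$-H\"older, which is Theorem~\ref{thmDNS}.
\end{rem}

\end{document}
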